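\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathrm{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}

\title{Intertwining of arbitrary semisimple characters of $\GL_m(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an inner form of a general linear group over a non-Archimedean local field. By a theorem of Skodlerack, two full semisimple characters of $G$ intertwine exactly when their endo-parameters coincide. We give a necessary and sufficient condition for any two semisimple characters to intertwine, with no hypothesis on their levels, their degrees or the residue characteristic. Besides endo-parameters, it involves explicit inequalities for a point in the building of a centralizer. We also determine the cuspidal representations and the Bernstein blocks in which a given semisimple character occurs. MSC2020 [22E50] [20G25]
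\end{abstract}

\section{Introduction}

Let $D$ be a central division algebra of degree $d$ over a non-Archimedean local field $F$, and let $G=\GL_D(V)\cong\GL_m(D)$. The types for $G$ are built from semisimple characters. Such a character is attached to a semisimple stratum $[\Lambda,n,r,\beta]$ and is defined on a compact open group $H^{r+1}(\beta,\Lambda)$. We call $r/e(\Lambda|F)$ its \emph{radius}. The characters of radius zero are called \emph{full}, and the others are restrictions of these.

Skodlerack \cite[Theorem 7.2]{Sk} classified the full semisimple characters up to intertwining by endo-parameters. For $D=F$ see \cite{KSS}, and \cite{BH13} for simple characters. Helm, Kurinczuk, Skodlerack and Stevens \cite{HKSS1,HKSS2} have since decomposed the category of smooth representations accordingly, again using full characters. Characters of positive radius occur in the inductive arguments of the theory, and they correspond to representations of higher ramification groups \cite{BH17}. For them, the intertwining criteria of \cite{BSS,KSS,Sk} assume equal radii, or equal group levels and degrees.

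In this paper we remove these assumptions. Intertwining is then no longer transitive, and endo-parameters do not suffice to decide it. To state the criterion, let $\E_t$ be the set of endo-classes of simple characters of radius $t$. Restriction gives maps $\E_s\to\E_t$, $c\mapsto c|_t$, for $s\le t$. A class $c$ has a degree and a ramification index $e(c)$, and we put
\[\ell(c)=\frac{\deg c}{\gcd(\deg c,d)},\qquad N(c)=\frac{e(c)\,d}{\gcd(\deg c,d)}.\]
A semisimple character $\theta$ of radius $t$ has at most one simple block in each class $c\in\E_t$. Let $\mu_\theta(c)$ be the $D$-dimension of that block. The block defines a point in the building of a centralizer. We record this point by its \emph{weights} $X_c(\theta)$, a multiset of $\mu_\theta(c)/\ell(c)$ points of $\Q/\Z$ defined up to rotation (\S\ref{secWeights}). The gaps between the weights are the barycentric coordinates of the point. If there is no block in $c$, then $\mu_\theta(c)=0$ and $X_c(\theta)$ is empty.

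\begin{definition}\label{defAdm}
Let $X$ be a multiset of $n$ points of $\Q/\Z$. List its preimage in $\Q$ as a non-decreasing sequence $(x_i)_{i\in\Z}$, so that $x_{i+n}=x_i+1$. Let $\nu,\tau\in\Q_{\ge0}$ be such that $a=n\nu$ is an integer, and let $q$ divide $\gcd(n,a)$. Call $i\in\Z$ \emph{tight} if $x_j-x_{j-a-1}>\tau$ for all $j\equiv i$ modulo $\gcd(n,a)$. We say that $X$ is \emph{$(\nu,q,\tau)$-admissible} if
\begin{itemize}
\item[(A1)] $x_i-x_{i-a}\le\tau$ for all $i$, and
\item[(A2)] any two tight integers are congruent modulo $q$.
\end{itemize}
\end{definition}

Let $c\in\E_s$, $t\ge s$ and $c'=c|_t$. If $\deg c=\deg c'$, put $\nu=0$ and $q=1$. Otherwise let $\lambda\in(s,t]$ be the smallest radius with $\deg(c|_\lambda)=\deg c'$, let $\lambda-$ be a slightly smaller radius, and put
\begin{equation}\label{eqJump}
\nu=N(c')\lambda,\qquad q=\gcd(w,w\nu),\qquad\text{where }w=\ell(c|_{\lambda-})/\ell(c').
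\end{equation}
We call a multiset \emph{$(c,t)$-admissible} if it is $(\nu,q,N(c')t)$-admissible. This is no condition when $\deg c=\deg c'$.

\begin{theorem}[\textbf{1st Main Theorem}]\label{thmMain}
Let $\theta$ and $\theta'$ be semisimple characters of $G$, of radii $s\le t$. They intertwine if and only if, for every $c'\in\E_t$, there is a partition
\[X_{c'}(\theta')=\bigsqcup_{c\in\E_s,\ c|_t=c',\ \mu_\theta(c)>0}X_c\]
in which $X_c$ has $\mu_\theta(c)/\ell(c')$ elements and is $(c,t)$-admissible.
\end{theorem}

For $s=t$ the condition reads $\mu_\theta=\mu_{\theta'}$, and for $s=t=0$ this is the criterion of \cite[Theorem 7.2]{Sk}. Here are two examples with $D=F$ and $s=0$, in which $\theta'$ is the trivial character of a Moy--Prasad group $G_{x,t+}$.
\begin{itemize}
\item Let $\beta^{-1}$ be a uniformizer of a totally ramified extension of degree $m\ge2$. The endo-parameters are compatible as soon as $t\ge1/m$. The characters intertwine if and only if no barycentric coordinate of $x$ exceeds $t$.
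\item Let $t=1$, and let the blocks of $\beta$ be minimal elements of valuation $-1$ which generate unramified extensions of degrees $f_i$, with $\sum f_i=m$. The characters intertwine if and only if $(f_i)$ refines the partition of $m$ given by the multiplicities of the weights of $x$. So the partition problem in the theorem cannot be avoided.
\end{itemize}

The full simple characters in an irreducible cuspidal representation $\sigma$ of $\GL_{m_\sigma}(D)$ define a class $c(\sigma)\in\E_0$. Put $c'=c(\sigma)|_t$. If $\deg c(\sigma)>\deg c'$, then \emph{$(\sigma,t)$-admissible} means $(c(\sigma),t)$-admissible. If the degrees are equal, it means that at most one gap of the multiset exceeds $N(c')t$; this is Definition \ref{defAdm} with $\nu=0$ and $q=n$.

\begin{theorem}[\textbf{2nd Main Theorem}]\label{thmOcc}
Let $P$ be a parabolic subgroup of $G$ with Levi factor $\prod_j\GL_{m_j}(D)$, and let $\sigma=\bigotimes_j\sigma_j$ be an irreducible cuspidal representation of this factor. A semisimple character $\theta'$ of radius $t$ occurs in $\Ind_P^G\sigma$ if and only if, for every $c'\in\E_t$, there is a partition
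\[X_{c'}(\theta')=\bigsqcup_{j:\ c(\sigma_j)|_t=c'}X_j\]
in which $X_j$ has $m_j/\ell(c')$ elements and is $(\sigma_j,t)$-admissible.
\end{theorem}

Unramified twists do not affect the condition, so it also decides whether $\theta'$ occurs in the Bernstein block of $\sigma$. For full simple characters and $D=F$ the condition is that of Bushnell and Henniart \cite[Theorem 3]{BH13}. For trivial $\theta'$ the theorem says which groups $G_{x,t+}$ have fixed vectors in a given cuspidal representation. We do not determine which irreducible subquotients of $\Ind_P^G\sigma$ contain $\theta'$.

We take the theory at a single radius from \cite{Sk} and add three ingredients. The first, in Section \ref{secBuildings}, decides which Moy--Prasad lattices contain a conjugate of a given minimal element. This is the analogue of the non-emptiness problem for the generalized affine Springer fibres of \cite{GKM}. The second, in Section \ref{secChar}, is an intertwining formula for transfers of different radii. Its counterpart for strata is \cite[4.36]{Sk}, and \cite[5.11]{Sk} remarks that it holds for equal group levels. The third, in Section \ref{secInd}, describes the semisimple characters in an induced representation; compare \cite{SZ,SS16} for maximal full characters. Section \ref{secEndo} defines endo-parameters of positive radius, and Section \ref{secSimple} treats simple characters and cuspidal representations.

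\section{Notation}

Let $p$ be the residue characteristic of $F$, and put $A=\End_D(V)$. We write $o$, $\mf p$ and $\kappa$, with a subscript, for valuation rings, their maximal ideals and residue fields. Fix an additive character $\psi_F$ of level one. Put $\psi_A=\psi_F\circ\mathrm{trd}$, $\psi_y(1+h)=\psi_A(yh)$ and $[z,y]=zy-yz$. Representations are smooth and complex. Two characters \emph{agree} if they coincide on the intersection of their domains. The set of $g\in G$ such that $g.\theta$ agrees with $\theta'$ is denoted by $I(\theta,\theta')$.

We replace a lattice sequence $\Lambda$ by the lattice function $\Gamma_u=\Lambda_{\lceil ue(\Lambda|F)\rceil}$. All radii and all jumps of lattice functions are rational. The function $\Gamma$ defines filtrations $\mf a_{\Gamma,u}$ of $A$ and $P_u(\Gamma)$ of $\mf a_{\Gamma,0}^\times$. The symbols $u+$ and $u-$ stand for numbers slightly larger and slightly smaller than $u$. The dual of $\mf a_{\Gamma,u}$ with respect to $\psi_A$ is $\mf a_{\Gamma,(-u)+}$.

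\section{Bruhat--Tits buildings and weights}\label{secBuildings}

\subsection{Weights}\label{secWeights}

Let $E|F$ be a field extension in $A$ with centralizer $B$. Let $V_E$ be a simple $E\otimes_FD$-module. Its endomorphisms form a central division algebra $D_E$ over $E$, of degree $d_E=d/\gcd([E:F],d)$, and $\dim_DV_E=[E:F]/\gcd([E:F],d)$. Write $V=W\otimes_{D_E}V_E$, so that $B=\End_{D_E}(W)$. Put $n=\dim_{D_E}W$ and $N=e(E|F)d_E$.

We normalize lattice functions $\Sigma$ on $W$ by $\Sigma_{u+1}=\Sigma_u\mf p_{D_E}$, and write $\mf b_{\Sigma,u}$ for the filtration of $B$. Each $\Sigma$ has a splitting basis $(\xi_j)$, that is, $\Sigma_u=\bigoplus_j\xi_j\mf p_{D_E}^{\lceil u-x_j\rceil}$. We call $x_j$ the valuation of $\xi_j$. The classes of the $x_j$ modulo $\Z$ are the \emph{weights} of $\Sigma$, and they classify $\Sigma$ under $B^\times$. Two lattice functions have a common splitting basis, and so do a lattice function and a flag.

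By \cite[II.1.1, II.3.1]{BL}, there is a bijection $\Gamma\mapsto\Sigma=j_E(\Gamma)$ from the lattice functions on $V$ normalized by $E^\times$ to the lattice functions on $W$, and $B\cap\mf a_{\Gamma,u}=\mf b_{\Sigma,Nu}$. It is given by
\[\Gamma_u=\bigoplus_j\xi_j\otimes(\Gamma_E)_{u-x_j/N},\]
where $\Gamma_E$ is the lattice function on $V_E$ normalized by $E^\times$, which is unique up to translation.

Let $\Gamma'$ be a second such function. Take a common splitting basis, with valuations $x_j$ and $x'_j$. Put $V^j=\xi_j\otimes V_E$ and $A^{lj}=\Hom_D(V^j,V^l)$. Then
\begin{equation}\label{eqShift}
\mf a_{\Gamma,u}\cap A^{lj}=\mf a_{\Gamma',u+\alpha_{lj}}\cap A^{lj},\qquad \alpha_{lj}=\frac{(x'_l-x'_j)-(x_l-x_j)}{N}=-\alpha_{jl}.
\end{equation}

\begin{lemma}\label{lemWeights}
\begin{enumerate}[(i)]
\item The weights of $j_E(\Gamma)$ are determined up to rotation by $\Gamma$, $N$ and the image of $\kappa_E$ in $\mf a_{\Gamma,0}/\mf a_{\Gamma,0+}$.
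\item Let $K|F$ be the maximal unramified subextension of $E|F$. If $B\cap\mf a_{\Gamma',t+}\subseteq\mf a_{\Gamma,\lambda}$, then $C_A(K)\cap\mf a_{\Gamma',t+}\subseteq\mf a_{\Gamma,\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=e(E|F)$, $f=f(E|F)$ and $f_0=\gcd(f,d)$. The algebra $\kappa_E\otimes_{\kappa_F}\kappa_D$ is a product of $f_0$ fields of degree $fd/f_0$, which a uniformizer of $D$ permutes cyclically. Let $\varepsilon$ be a primitive idempotent. The set of $u$ with $\varepsilon((\Gamma_E)_u/(\Gamma_E)_{u+})\ne0$ is non-empty. It is stable under translation by $1/e$ and $f_0/d$, which generate $\frac1N\Z$. One coset of $\frac1N\Z$ with multiplicity one, counted for all $f_0$ idempotents, contributes $fdN$ to $\dim_FV_E$. But $\dim_FV_E=fdN$. So the set is a single coset, with multiplicity one.

Hence, up to rotation, the multiplicity of the weight $Nu$ is the dimension of $\varepsilon(\Gamma_u/\Gamma_{u+})$ over $\varepsilon(\kappa_E\otimes\kappa_D)$. This proves (i).

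A non-zero element of $\End_{K\otimes D}(V_E)$ induces a non-zero graded map which commutes with $\varepsilon$. So its valuation lies in $\frac1N\Z$, the set of valuations of $D_E^\times$. Thus for every element of $C_A(K)\cap A^{lj}$ there is an element of $B\cap A^{lj}$ with the same $\Gamma$-valuation, and hence the same $\Gamma'$-valuation. This proves (ii).
\end{proof}

\subsection{Lattices containing a minimal element}

Let $\delta\in B^\times$ generate a field over $E$, with ramification index $e_\delta$ and inertia degree $f_\delta$, and let $-a_\delta<0$ be its normalized valuation in that field. We assume that $\delta$ is minimal over $E$. This means that $a_\delta$ is prime to $e_\delta$ and that $\delta^{e_\delta}\pi_E^{a_\delta}$ generates the residue field extension. Here we take $\pi_E=\pi^{d_E}$ for a suitable uniformizer $\pi$ of $D_E$.

Let $\Sigma$ be normalized by $E[\delta]^\times$. Then $\delta\Sigma_u=\Sigma_{u-\nu}$, where $\nu=d_Ea_\delta/e_\delta$. Put $e_0=\gcd(e_\delta,d_E)$. In lowest terms $\nu=a_0/b_0$, with $a_0=a_\delta d_E/e_0$ and $b_0=e_\delta/e_0$. A simple $E[\delta]\otimes_ED_E$-module has $D_E$-dimension
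\begin{equation}\label{eqw}
w=\frac{e_\delta f_\delta}{\gcd(e_\delta f_\delta,d_E)}=b_0q,\qquad\text{where}\quad q=\frac{f_\delta}{\gcd(f_\delta,d_E/e_0)}=\gcd(w,w\nu).
\end{equation}
Since $w$ divides $n$, the number $a=n\nu$ is an integer, and $q$ divides $n_0:=\gcd(n,a)=n/b_0$.

\begin{proposition}\label{propLattice}
Let $X$ be a multiset of $n$ points of $\Q/\Z$, and let $\tau\ge0$. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ is $(\nu,q,\tau)$-admissible.
\item For some lattice function $\Xi$ with weights $X$, the lattice $\mf b_{\Xi,-\tau}$ contains $\delta+\mf b_{\Sigma,(-\nu)+}$.
\item For some lattice function $\Xi$ with weights $X$, the lattice $\mf b_{\Xi,-\tau}$ meets $\delta+\mf b_{\Sigma,(-\nu)+}$.
\end{enumerate}
\end{proposition}

The number $q$ enters through the following lemma. Dimensions of quotients of lattices are taken over $\kappa_{D_E}$.

\begin{lemma}\label{lemDiv}
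Let $\delta'\in\delta+\mf b_{\Sigma,(-\nu)+}$, and define $\omega:W\to W$ by $\omega(\xi)=\delta'^{\,b_0}\xi\pi^{a_0}$. If $L\supseteq L'\supseteq L\pi$ are lattices with $\omega L=L$ and $\omega L'=L'$, then $q$ divides $\dim L/L'$.
\end{lemma}

\begin{proof}
The map $\omega^{e_0}=\delta'^{\,e_\delta}\pi_E^{a_\delta}$ is $D_E$-linear. By minimality there is a monic $\Phi\in o_E[T]$ of degree $f_\delta$, irreducible modulo $\mf p_E$, with $\Phi(\omega^{e_0})\in\mf b_{\Sigma,0+}$. This element is topologically nilpotent. So every eigenvalue of $\omega^{e_0}$ on $L/L'$ has degree $f_\delta$ over $\kappa_E$.

On $L/L'$, the bijection $\omega$ commutes with $\omega^{e_0}$ and is semilinear for an automorphism of $\kappa_{D_E}|\kappa_E$ of order $e_0$. The characteristic polynomial of $\omega^{e_0}$ is therefore defined over the extension of $\kappa_E$ of degree $d_E/e_0$. Over that field all its irreducible factors have degree $q$.
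\end{proof}

\begin{proof}[Proof of Proposition \ref{propLattice}]
List $X$ as in Definition \ref{defAdm}. The lattice functions with weights $X$ are those of the form $\Xi_u=L_{\min\{i\,:\,x_i\ge u\}}$, where $(L_i)_{i\in\Z}$ is a decreasing chain with one-dimensional steps and $L_{i+n}=L_i\pi$. Put $h(j)=\min\{i:x_i\ge x_j-\tau\}$. Then
\[\mf b_{\Xi,-\tau}=\{z\in B: zL_j\subseteq L_{h(j)}\text{ for all }j\}.\]
Condition (A1) says that $h(j)\le j-a$ for all $j$. When it holds, $i$ is tight if and only if $h(j)=j-a$ for all $j\equiv i$ modulo $n_0$.

Clearly (b) implies (c). Assume (c), and take $\delta'$ in the intersection. As $\delta'\Sigma_u=\Sigma_{u-\nu}$, the element $\delta'$ multiplies volumes by $|\kappa_{D_E}|^a$. So $\delta'L_j\subseteq L_{h(j)}$ gives (A1), and $\delta'L_j=L_{j-a}$ for tight $j$. In particular $\omega L_j=L_j$ for tight $j$. If $i<i'<i+n_0$ are tight, Lemma \ref{lemDiv} shows that $q$ divides $i'-i$. This proves (A2).

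Now assume (a). Let $i_0$ be a tight integer, or any integer if none is tight. Define $\omega$ using $\delta'=\delta$. We construct the chain in two steps.

\emph{Step 1.} Split $\Sigma$ by a decomposition of $W$ into simple $E[\delta]\otimes D_E$-modules. In each summand the jumps are stable under $\frac1{b_0}\Z$, and the graded pieces have dimension divisible by $q$, by Lemma \ref{lemDiv}. As $w=b_0q$, the non-zero ones have dimension $q$. Pass from $\Sigma_u$ to $\Sigma_{u+}$ one summand at a time, in a fixed order. This refines the lattices of $\Sigma$ to a chain with steps of dimension $q$, stable under $\delta$ and $\pi$. Index it as $(L_j)_{j\in i_0+q\Z}$. Then $\delta L_j=L_{j-a}$ and $L_j\pi=L_{j+n}$.

\emph{Step 2.} We fill in the missing lattices by a variant of the construction of companion matrices. Each class modulo $n_0$ in $i_0+q\Z$ is treated separately. Fix a representative $j_0$ and put $Q=L_{j_0}/L_{j_0+q}$. By Lemma \ref{lemDiv}, $Q$ has no proper non-zero $\omega$-stable subspace. Fix a hyperplane $Z$ of $Q$, and put $Y_k=\bigcap_{0\le i<k}\omega^{-i}Z$ for $k\ge1$. If $Y_{k+1}=Y_k$, then $Y_k$ is $\omega$-stable and hence zero. So $Y_k$ has codimension $k$ for $k\le q$.

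The integers $j_0-ra$, $0\le r<b_0$, represent $j_0+n_0\Z$ modulo $n$. For $0<k<q$ the integer $j_0+k$ is not tight, by (A2). So there is $r_k$, with $0\le r_k<b_0$, such that
\[h(j)\le j-a-1\quad\text{for }j=j_0-r_ka+k.\]
Define intervals $I_k$ of $k$ integers by $I_1=\{0\}$ and
\[I_k=\begin{cases}I_{k-1}\cup(I_{k-1}+1)&\text{if }r_{k-1}\le r_k,\\ I_{k-1}\cup(I_{k-1}-1)&\text{if }r_{k-1}>r_k.\end{cases}\]
For $0\le r\le b_0$, let $I_{k,r}$ be $I_k$ if $r\le r_k$ and $I_k+1$ if $r>r_k$, and let $I_{0,r}$ be empty. In both cases of the definition we have $I_{k-1,r}\subseteq I_{k,r}$ and $I_{k-1,r_k+1}\subseteq I_{k,r_k}$. Hence, for each $r$, the spaces $Q_r^k=\bigcap_{i\in I_{k,r}}\omega^{-i}Z$ form a complete flag in $Q$, and
\[Q_{b_0}^k=\omega^{-1}Q_0^k,\qquad Q_r^k=Q_{r+1}^k\ \text{ for }r\ne r_k,\qquad Q_{r_k}^k\subseteq Q_{r_k+1}^{k-1}.\]
Define $L_{j_0-ra+k}$ as the image under $\delta^r$ of the preimage of $Q_r^k$ in $L_{j_0}$. The first relation allows us to extend this definition by $L_{j+n}=L_j\pi$. For $j=j_0-ra+k$, the second gives $\delta L_j=L_{j-a}$ if $r\ne r_k$, and the third gives $\delta L_j\subseteq L_{j-a-1}$ if $r=r_k$. Thus $\delta L_j\subseteq L_{h(j)}$ for all $j$.

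Finally let $z\in\mf b_{\Sigma,(-\nu)+}=\delta\mf b_{\Sigma,0+}$. Given $j$, choose $u$ with $\Sigma_{u+}\subseteq L_j\subseteq\Sigma_u$, and write $\Sigma_{u+}=L_{j'}$. Then $zL_j\subseteq\delta L_{j'}=L_{j'-a}\subseteq L_{j-a}\subseteq L_{h(j)}$. This proves (b).
\end{proof}

\begin{corollary}\label{corUnion}
For $\nu$ and $q$ as above, a disjoint union of $(\nu,q,\tau)$-admissible multisets is $(\nu,q,\tau)$-admissible.
\end{corollary}

\begin{proof}
Each cardinality is a multiple of $w$, so it is the dimension of an $E[\delta]\otimes D_E$-module. Apply (a)$\Rightarrow$(b) to these modules, and (c)$\Rightarrow$(a) to their direct sum.
\end{proof}

\section{Semisimple characters}\label{secChar}

\subsection{Known results}

We write $[\Gamma,t,\beta]$ for a stratum $[\Lambda,n,r,\beta]$ of radius $t$, and $\C(\Gamma,t,\beta)$ for its set of semisimple characters. A character always comes with a choice of $\Gamma$ and $t$, and our results hold for every choice. Put $E=F[\beta]$, $B=C_A(\beta)$ and $k=k(\beta)=-k_0(\beta,\Lambda)/e(\Lambda|F)$. An \emph{approximation of $\beta$ at $t$} is an element $\gamma\in\beta+\mf a_{\Gamma,-t}$ such that $[\Gamma,t,\gamma]$ is semisimple and split by the blocks of $\beta$.

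With $\gamma$ an approximation at $k$, there are orders
\begin{equation}\label{eqOrders}
\begin{aligned}
\mf h(\beta,\Gamma)&=B\cap\mf a_{\Gamma,0}+\mf h(\gamma,\Gamma)\cap\mf a_{\Gamma,(k/2)+},\\
\mf j(\beta,\Gamma)&=B\cap\mf a_{\Gamma,0}+\mf j(\gamma,\Gamma)\cap\mf a_{\Gamma,k/2}.
\end{aligned}
\end{equation}
Their unit groups meet $P_u(\Gamma)$ in $H^u(\beta,\Gamma)$ and $J^u(\beta,\Gamma)$. The elements of $\C(\Gamma,t,\beta)$ are characters of $H^{t+}(\beta,\Gamma)$. Put
\[\mf m(\Gamma,t)=\{z\in\mf a_{\Gamma,k-t}:[z,\beta]\in\mf a_{\Gamma,-t}\},\qquad S(\Gamma,t)=(1+\mf m(\Gamma,t))J^{k/2}(\beta,\Gamma).\]
Then $S(\Gamma,t)$ is a compact subgroup of $P_{0+}(\Gamma)$, normalized by $B\cap P_0(\Gamma)$, and $S(\Gamma,0)=J^{k/2}(\beta,\Gamma)$.

If $\beta\in F$, the simple characters are restrictions of characters of $G$. We then put $k=\infty$, $\mf h=\mf j=\mf a_{\Gamma,0}$, $\mf m=0$ and $S=1$, and regard $[\Gamma,t,\beta]$ as simple for all $t$. This convention adds no new characters.

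We use the following results. Plain numbers refer to \cite{Sk}.

\begin{itemize}
\item[(F1)] If $E$ is a field, $k(\beta)$ does not depend on $V$ or $\Gamma$, and $[\Gamma,t,\beta]$ is simple if and only if $t<k(\beta)$. An approximation $\gamma$ at $t$ generates a field whose degree divides $[E:F]$, with equality if and only if $t<k(\beta)$. One can choose $\gamma$ so that the maximal unramified subextension of $F[\gamma]$ lies in $E$ (4.3, 4.21, 4.22, 4.31).

\item[(F2)] Let $\theta\in\C(\Gamma,s,\beta)$, and let $\gamma$ be an approximation at $t>s$. Restriction $\theta\mapsto\theta|_t$ maps $\C(\Gamma,s,\beta)$ onto $\C(\Gamma,t,\gamma)$. On $H^t(\beta,\Gamma)=H^t(\gamma,\Gamma)$ we have $\theta=\theta_0\psi_{\beta-\gamma}$, with $\theta_0\in\C(\Gamma,t-,\gamma)$ (5.2, 5.6; see also \cite[\S2]{SS08}).

\item[(F3)] Call a splitting $V=\bigoplus V^j$ \emph{adapted} to $\theta$ if it splits $\Gamma$ and is stable under $\beta$. The domain of $\theta$ then has an Iwahori decomposition, and $\theta$ is trivial on the unipotent parts. Its restriction to each $V^j$ is a semisimple character (5.8, 6.1). Conversely, simple characters of radius $t$ on spaces $V^j$ are always the restrictions of a semisimple character of radius $t$ to an adapted splitting (7.3).

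\item[(F4)] A character $\theta\in\C(\Gamma,t,\beta)$ is normalized by $S(\Gamma,t)$ and $B\cap P_0(\Gamma)$. Exactly one $\theta'\in\C(\Gamma',t,\beta)$ agrees with $\theta$. It is called the \emph{transfer} of $\theta$ to $\Gamma'$, and $I(\theta,\theta')=S(\Gamma',t)B^\times S(\Gamma,t)$ (5.14, 5.15). In particular, transfer commutes with $|_t$, and $b.\theta'$ is the transfer to $b\Gamma'$ for $b\in B^\times$.

\item[(F5)] Suppose that $\theta\in\C(\Gamma,t,\beta)$ and $\theta'\in\C(\Gamma',t,\beta')$ intertwine. There is a unique bijection between their blocks such that corresponding blocks have the same dimension and intertwine (5.44). For some $g\in G$, the character $g.\theta'$ lies in $\C(g\Gamma',t,\beta)$ and is the transfer of $\theta$ (5.42). If $\theta=\theta'$ and $\Gamma=\Gamma'$, the block decompositions are conjugate under $S(\Gamma,t)$, and the residue algebras of $F[\beta]$ and $F[\beta']$ coincide in $\mf a_{\Gamma,0}/\mf a_{\Gamma,0+}$ (5.17, 5.38, 5.50).

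\item[(F6)] Two simple characters of the same radius on the same space intertwine if and only if they have the same endo-class. The endo-class determines $[E:F]$ and $e(E|F)$. It is unchanged by restriction to a summand of an adapted splitting (5.31, 6.11, 6.18).

\item[(F7)] Let $E$ be a field, $0<t<k$, $\theta\in\C(\Gamma,t-,\beta)$ and $z\in\mf m(\Gamma,t)$. Then $1+z$ normalizes $H^t(\beta,\Gamma)$, and $(1+z).\theta=\theta\psi_{[z,\beta]}$ (\cite[(3.3.9)]{BK}, \cite[Proposition 3.30]{Se04}; for lattice sequences see the proof of 5.22).

\item[(F8)] Let $E$ be a field and $0<t<k$. A tame corestriction $s_\beta:A\to B$ is a $B$-bimodule map with $\psi_A=\psi_B\circ s_\beta$. It maps $\mf a_{\Gamma,u}$ onto $B\cap\mf a_{\Gamma,u}$ for all $\Gamma$ normalized by $E^\times$. An element of $\mf a_{\Gamma,-t}\cap\ker s_\beta$ is congruent modulo $\mf a_{\Gamma,(-t)+}$ to $[z,\beta]$, for some $z\in\mf m(\Gamma,t)$ (4.13, 4.51).

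Suppose that $y\in\mf a_{\Gamma,-t}$, and that $[\Gamma,t-,\beta+y]$ is equivalent to a simple stratum of degree larger than $[E:F]$. Then $s_\beta(y)$ is congruent modulo $\mf a_{\Gamma,(-t)+}$ to an element $\delta\in B$ of valuation $-t$, minimal over $E$, such that $E[\delta]^\times$ normalizes $j_E(\Gamma)$. The larger degree is $[E[\delta]:F]$ (4.16; for the degree apply \cite[(2.2.8)]{BK} in $\End_F(V)$, using 4.21).
\end{itemize}

\subsection{Intertwining of transfers of different radii}

In this subsection $E=F[\beta]$ is a field, and $E^\times$ normalizes $\Gamma$ and $\Gamma'$.

\begin{theorem}\label{thmFormula}
Let $0\le s\le t<k(\beta)$ and $\theta\in\C(\Gamma,s,\beta)$. Let $\theta'$ be the transfer of $\theta|_t$ to $\Gamma'$. Then
\[I(\theta,\theta')=S(\Gamma',t)B^\times S(\Gamma,s).\]
\end{theorem}

We first compare the orders attached to $\Gamma$ and $\Gamma'$, in the notation of \eqref{eqShift}.

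\begin{lemma}\label{lemCompare}
If $\alpha_{lj}\ge0$, then $\mf h(\beta,\Gamma)\cap A^{lj}\subseteq\mf h(\beta,\Gamma')$. If $\alpha_{lj}>0$, then $\mf j(\beta,\Gamma)\cap A^{lj}\subseteq\mf h(\beta,\Gamma')$.
\end{lemma}

\begin{proof}
Choose successive approximations of $\beta$ in $\End_D(V_E)$, and let them act diagonally on $\bigoplus V^j$. By (F1) they are approximations for both $\Gamma$ and $\Gamma'$. With this choice, each lattice in \eqref{eqOrders} is the sum of its intersections with the $A^{lj}$. Both claims now follow from \eqref{eqShift}, by induction along the approximations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFormula}]
The inclusion $\supseteq$ follows from (F4). Let $s$, $t$ and the jumps of $\Gamma$ lie in $\frac1e\Z$. We prove the other inclusion for $\theta|_\rho$ and all $\Gamma'$, by descending induction on $\rho\in[s,t]\cap\frac1e\Z$. For $\rho=t$ it is (F4). Assume it for some $\rho>s$. Put $\rho'=\rho-1/e$ and $\vartheta=\theta|_{\rho'}$, a character of $H^\rho(\beta,\Gamma)$.

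By induction, an element of $I(\vartheta,\theta')$ lies in $S(\Gamma',t)\,b\,(1+z)\,J^{k/2}(\beta,\Gamma)$, with $b\in B^\times$ and $z\in\mf m(\Gamma,\rho)$. The outer factors normalize $\theta'$ and $\vartheta$. After replacing $\Gamma'$ by $b^{-1}\Gamma'$, we may therefore assume that the element is $1+z$. Both $\vartheta$ and $(1+z).\vartheta$ then agree with $\theta'$. By (F7),
\begin{equation}\label{eqTriv}
\psi_{[z,\beta]}\text{ is trivial on }H^\rho(\beta,\Gamma)\cap H^{t+}(\beta,\Gamma').
\end{equation}

Write $z=\sum z^{jl}$ with $z^{jl}\in A^{jl}\cap\mf m(\Gamma,\rho)$. If $\alpha_{lj}\le t-\rho$, then $z^{jl}\in\mf m(\Gamma',t)$ by \eqref{eqShift}. Let $z_1$ be the sum of these components.

Suppose that $\alpha_{lj}>t-\rho$, and let $1+h\in H^\rho(\beta,\Gamma)$. By Lemma \ref{lemCompare} and \eqref{eqShift}, the element $1+h^{lj}$ lies in the intersection in \eqref{eqTriv}. Hence $\psi_{[z^{jl},\beta]}(1+h)=\psi_{[z,\beta]}(1+h^{lj})=1$.

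By (F7) it follows that $(1+z).\vartheta=(1+z_1).\vartheta$. So $(1+z_1)^{-1}(1+z)$ lies in $I(\vartheta,\vartheta)\cap P_{0+}(\Gamma)$, which equals $(B\cap P_{0+}(\Gamma))S(\Gamma,\rho')$ by (F4). Since $1+z_1\in S(\Gamma',t)$, the induction is complete.
\end{proof}

\section{Endo-parameters of arbitrary radius}\label{secEndo}

The results of this section are formal consequences of \cite{Sk}.

\begin{lemma}\label{lemGlue}
Let $V=\bigoplus V^j$ be adapted to two semisimple characters, of any radii. If their restrictions to each $V^j$ intertwine, then the characters intertwine.
\end{lemma}

\begin{proof}
After conjugating by an element of $\prod\GL_D(V^j)$, the restrictions agree. The intersection of the two domains has an Iwahori decomposition, so the characters agree by (F3).
\end{proof}

If $\theta$ is simple of class $c\in\E_s$ and $t\ge s$, let $c|_t$ be the class of $\theta|_t$. This is well defined. Indeed, two characters of class $c$ have multiples \cite[5.19]{Sk} on the same space. These intertwine, hence so do their restrictions, and (F6) applies. By (F1), $\deg(c|_t)$ is a non-increasing, right continuous step function of $t$. So the number $\lambda$ in \eqref{eqJump} exists.

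Distinct blocks of a semisimple character $\theta$ have distinct classes. Otherwise, multiples of two blocks would form a semisimple character with two matchings with itself, contrary to (F5). Let $\mu_\theta(c)$ be the $D$-dimension of the block $V^i$ of class $c$, and let $X_c(\theta)$ be the weights of $j_{F[\beta_i]}(\Gamma\cap V^i)$. By (F5), (F6) and Lemma \ref{lemWeights}(i), they do not depend on the choice of $\beta$. Since weights classify lattice functions, (F4)--(F6) give the following.

\begin{lemma}\label{lemMove}
Let $\theta\in\C(\Gamma,t,\beta)$ and $\theta'$ be simple characters on $V$ of the same class in $\E_t$. Then $\theta'$ is conjugate to the transfer of $\theta$ to any $\Gamma'$ such that $j_E(\Gamma')$ has the weights of $\theta'$.\qed
\end{lemma}

An \emph{endo-parameter of radius $t$} for $G$ is a map $\mu:\E_t\to\Z_{\ge0}$ such that $\sum_c\mu(c)=m$ and $\ell(c)$ divides $\mu(c)$ for all $c$. For $t=0$, the maps $c\mapsto d\mu(c)/\deg c$ are the endo-parameters of \cite{Sk}.

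\begin{proposition}\label{propEqual}
Intertwining is an equivalence relation on the semisimple characters of $G$ of radius $t$. The map $\theta\mapsto\mu_\theta$ identifies its classes with the endo-parameters of radius $t$.
\end{proposition}

\begin{proof}
By (F5), (F6) and Lemma \ref{lemGlue}, two such characters intertwine if and only if they have the same $\mu$. By (F2), each $c\in\E_t$ is the restriction of a class $\tilde c\in\E_0$ of the same degree. Given $\mu$, \cite[Theorem 7.2]{Sk} provides a full character $\theta$ with $\mu_\theta(\tilde c)=\mu(c)$ for all $c$. The blocks of $\theta$ form a splitting adapted to $\theta|_t$, so $\mu_{\theta|_t}=\mu$ by (F6).
\end{proof}

\section{Simple characters}\label{secSimple}

In this section $\theta'$ is a simple character on $V$, with radius $t$, class $c'$, weights $X$ and domain $H'$. We put $N=N(c')$ and $\tau=Nt$.

We use a standard fact on coprime actions. Let a finite group $\Omega$ of order prime to $p$ act on a pro-$p$ group $R$. Then
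\begin{equation}\label{eqCoprime}
\phi(R)=\phi(R^\Omega)\quad\text{for every continuous $\Omega$-invariant homomorphism $\phi$ to a finite group.}
\end{equation}
It plays the role that interior lifting plays in \cite{BSS}.

\subsection{Intertwining}

\begin{proposition}\label{propSimple}
Let $\theta\in\C(\Gamma,s,\beta)$ be simple of class $c$, with $s\le t$ and $c|_t=c'$.
\begin{enumerate}[(i)]
\item The characters $\theta$ and $\theta'$ intertwine if and only if $X$ is $(c,t)$-admissible.
\item Suppose that this holds and that $\deg c>\deg c'$. After conjugating $\theta'$, the characters agree, and $H'$ is normalized by a finite group $\Omega\subseteq F[\beta]^\times$ of order prime to $p$ with $(H')^\Omega\subseteq P_{0+}(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\deg c=\deg c'$, then $t<k(\beta)$. The characters intertwine by Lemma \ref{lemMove} and (F4), and there is no condition on $X$.

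Assume that $\deg c>\deg c'$, and take $\lambda$, $\nu$, $q$ from \eqref{eqJump}. Choose an approximation $\gamma$ of $\beta$ at $\lambda$ such that the maximal unramified subextension $K$ of $F[\gamma]$ lies in $F[\beta]$. In this proof $E$, $B$, $\mf m$ and $S$ refer to $\gamma$. We have $t<k(\gamma)$ by (F1). Put $\Sigma=j_E(\Gamma)$ and $y=\beta-\gamma\in C_A(K)$. By (F2),
\[\theta=\theta_0\psi_y\ \text{ on }H^\lambda(\gamma,\Gamma),\qquad\theta_0\in\C(\Gamma,\lambda-,\gamma).\]
By (F8), $s_\gamma(y)\in\delta+\mf b_{\Sigma,(-\nu)+}$ for a minimal element $\delta$ with $[E[\delta]:F]=\deg(c|_{\lambda-})$. So the numbers in \eqref{eqw} are those in \eqref{eqJump}. By Lemma \ref{lemMove} we may take $\theta'$ to be the transfer of $\theta_0|_t$ to $\Gamma'$, where $\Xi=j_E(\Gamma')$ is any lattice function with weights $X$. Then $\theta'$ agrees with $\theta_0$.

\emph{Necessity.} An element of $I(\theta,\theta')$ also intertwines $\theta_0|_\lambda$ with $\theta'$. By Theorem \ref{thmFormula} it lies in $S(\Gamma',t)\,b\,(1+z)\,J^{k(\gamma)/2}(\gamma,\Gamma)$, with $b\in B^\times$ and $z\in\mf m(\Gamma,\lambda)$. The last factor normalizes $\theta_0$, and $P_{0+}(\Gamma)$ normalizes the character $\psi_y$ of $P_\lambda(\Gamma)$. Replace $\Gamma'$ by $b^{-1}\Gamma'$. By (F7), the character $\theta_0\psi_{y+[z,\gamma]}$ then agrees with $\theta'$.

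We restrict to $B$, where $\psi_{[z,\gamma]}$ is trivial. This gives $\psi_B(\delta h)=1$ for all $h\in\mf b_{\Sigma,\nu}\cap\mf b_{\Xi,\tau+}$. By duality, $\delta\in\mf b_{\Sigma,(-\nu)+}+\mf b_{\Xi,-\tau}$. So $X$ is admissible, by Proposition \ref{propLattice}.

\emph{Sufficiency.} Choose $\Xi$ as in Proposition \ref{propLattice}(b). Then $s_\gamma(y)\in\mf b_{\Sigma,-\nu}\cap\mf b_{\Xi,-\tau}$ and $\mf b_{\Sigma,(-\nu)+}\subseteq\mf b_{\Xi,-\tau}$. Dually $\mf b_{\Xi,\tau+}\subseteq\mf b_{\Sigma,\nu}$. Let $\Omega$ be the group of roots of unity of order prime to $p$ in $K$. It generates $K$ over $F$ and normalizes $\theta'$. Lemma \ref{lemWeights}(ii) gives
\begin{equation}\label{eqFix}
(H')^\Omega\subseteq P_\lambda(\Gamma).
\end{equation}

In each $A^{lj}$, one of the lattices $\mf a_{\Gamma,-\lambda}$ and $\mf a_{\Gamma',-t}$ contains the other. So $s_\gamma$ maps their intersection onto $\mf b_{\Sigma,-\nu}\cap\mf b_{\Xi,-\tau}$. Choose $y'\in\mf a_{\Gamma,-\lambda}\cap\mf a_{\Gamma',-t}$ with $s_\gamma(y')=s_\gamma(y)$. By (F8) there is $z\in\mf m(\Gamma,\lambda)$ with $[z,\gamma]\equiv y'-y$ modulo $\mf a_{\Gamma,(-\lambda)+}$. By averaging $y'$ and $z$ over $\Omega$, we may assume that both commute with $K$.

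Replace $\theta$ and $\beta$ by their conjugates under $1+z$. We still have $\Omega\subseteq F[\beta]$, so $\Omega$ normalizes $\theta$. By (F7) we now have $\theta=\theta_0\psi_{y'}$ on $H^\lambda(\beta,\Gamma)=H^\lambda(\gamma,\Gamma)$.

Let $R=H^{s+}(\beta,\Gamma)\cap H'$. By \eqref{eqFix}, $R^\Omega$ lies in $H^\lambda(\gamma,\Gamma)\cap H'$. On this group $\psi_{y'}$ is trivial, because $y'\in\mf a_{\Gamma',-t}$. Hence $\theta=\theta_0=\theta'$ on $R^\Omega$. By \eqref{eqCoprime}, applied to $\theta/\theta'$, the characters coincide on $R$. This proves (i) and (ii).
\end{proof}

\subsection{Occurrence in cuspidal representations}

Let $\sigma$ be an irreducible cuspidal representation of $G$. By \cite{Se05,SS08}, and \cite{GSZ} in depth zero, it has the following form. There is a simple character $\theta\in\C(\Gamma,0,\beta)$ such that all weights of $j_E(\Gamma)$ are equal, where $E=F[\beta]$. Put $J=J^0(\beta,\Gamma)$, $J^+=J^{0+}(\beta,\Gamma)$ and $H^+=H^{0+}(\beta,\Gamma)$. Then $J=(B\cap J)J^+$ and $J/J^+\cong\GL_n(\kappa_{D_E})$. There is a unique irreducible representation $\eta$ of $J^+$ containing $\theta$. It is $\theta$-isotypic on $H^+$, and it has an extension $\varkappa$ to $J$ which is intertwined by $B^\times$. The representation $\sigma$ is compactly induced from an extension of $\varkappa\otimes\sigma_0$ to an open group in which $J$ is the unique maximal compact subgroup. Here $\sigma_0$ is an irreducible cuspidal representation of $J/J^+$.

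By Mackey's formula, $\theta'$ occurs in $\sigma$ if and only if, after replacing $\theta'$ by a conjugate,
\begin{equation}\label{eqMackey}
\Hom_{J\cap H'}(\theta',\varkappa\otimes\sigma_0)\ne0.
\end{equation}

\begin{proposition}\label{propCusp}
Suppose that $c(\sigma)|_t=c'$. Then $\theta'$ occurs in $\sigma$ if and only if $X$ is $(\sigma,t)$-admissible.
\end{proposition}

\begin{proof}
\emph{Case 1: $\deg c(\sigma)>\deg c'$.} Characters occurring in the same irreducible representation intertwine, so necessity follows from Proposition \ref{propSimple}(i). Conversely, place $\theta'$ as in Proposition \ref{propSimple}(ii). The group $\Omega\subseteq E^\times$ acts trivially on $J/J^+$. So \eqref{eqCoprime} gives $J\cap H'\subseteq J^+$. As $\theta$ and $\theta'$ agree, the restriction of $\theta'$ to $J^+\cap H'$ occurs in $\Ind_{H^+}^{J^+}\theta$, which is a multiple of $\eta$. Hence \eqref{eqMackey} holds.

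\emph{Case 2: $\deg c(\sigma)=\deg c'$.} By Lemma \ref{lemMove}, we may take $\theta'$ to be the transfer of $\theta|_t$ to any $\Gamma'$ with weights $X$. Choose a common splitting basis whose valuations are all $0$ for $j_E(\Gamma)$, after a translation, and are $x'_1\le\dots\le x'_n$ for $j_E(\Gamma')$. Thus $\alpha_{lj}=(x'_l-x'_j)/N$.

Suppose that $g.\theta'$ satisfies \eqref{eqMackey}. Then $g^{-1}\in I(\theta,\theta')\subseteq S(\Gamma',t)B^\times J$, by Theorem \ref{thmFormula}. So we may choose $\Gamma'$ such that $\theta'$ itself satisfies \eqref{eqMackey}. Assume that $x'_{i+1}-x'_i>\tau$ for some $i<n$, and put $U=1+\bigoplus_{l>i\ge j}A^{lj}$. By Lemma \ref{lemCompare} and \eqref{eqShift} we have $J\cap U\subseteq H'$, and $\theta'$ is trivial on this group by (F3). So $\varkappa\otimes\sigma_0$ has non-zero $(J\cap U)$-coinvariants. Its compact induction from $J\cap U$ to $U$ is a direct summand of $\sigma|_U$. Hence $\sigma$ has non-zero $U$-coinvariants, which contradicts cuspidality. Therefore all differences $x'_{i+1}-x'_i$ are at most $\tau$. The only gap of $X$ that can exceed $\tau$ is then the complement of the image of $[x'_1,x'_n]$ in the circle.

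Conversely, suppose that at most one gap exceeds $\tau$. By cutting the circle at a largest gap, we can choose $\Gamma'$ such that $x'_{i+1}-x'_i\le\tau$ for all $i<n$. Now put $U=1+\bigoplus_{\alpha_{lj}>0}A^{lj}$. We have $J\cap H'=1+\mf r$, where
\[\mf r=\mf j(\beta,\Gamma)\cap\mf h(\beta,\Gamma')\cap\mf a_{\Gamma',t+}.\]
This lattice is the sum of its components in the $A^{lj}$, so $1+\mf r$ has an Iwahori decomposition \cite[(10.4)]{BH96}. The components with $\alpha_{lj}\le0$ lie in $H^+-1$, by \eqref{eqShift} and Lemma \ref{lemCompare} with $\Gamma$ and $\Gamma'$ exchanged. Hence
\[J\cap H'=(H^+\cap H')(J\cap H'\cap U).\]
Take a diagonal $b\in B^\times$ with $b^{-1}(J\cap U)b\subseteq\ker\varkappa$. Since $b$ intertwines $\varkappa$, there is a non-zero vector of $\varkappa$ fixed by $J\cap U$. The character $\theta'$ agrees with $\theta$ and is trivial on $H'\cap U$. So $J\cap H'$ acts on this vector by $\theta'$.

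If $x'_l-x'_j\le\tau$, then $\mf r\cap A^{lj}\subseteq\mf a_{\Gamma,0+}$. So the image of $J\cap H'$ in $\GL_n(\kappa_{D_E})$ consists of lower unitriangular matrices whose entries $(j+1,j)$ vanish. The cuspidal representation $\sigma_0$ is generic \cite{Ge}, and these matrices fix a Whittaker vector. The tensor product of the two vectors gives \eqref{eqMackey}.
\end{proof}

\section{Parabolic induction and the main theorems}\label{secInd}

Let $V=\bigoplus_jV^j$ and $M=\prod_j\GL_D(V^j)$. Let $P=MU$ be a parabolic subgroup, with opposite unipotent radical $\bar U$. Let $\sigma=\bigotimes_j\sigma_j$ be an irreducible cuspidal representation of $M$.

\begin{proposition}\label{propDescent}
Let $\theta'$ be a semisimple character of radius $t$, with lattice function $\Gamma'$, which occurs in $\Ind_P^G\sigma$. After conjugating $(\theta',\Gamma')$, there is a stratum with $\theta'\in\C(\Gamma',t,\beta')$ for which $\bigoplus V^j$ is adapted to $\theta'$, and such that the restriction of $\theta'$ to each $V^j$ is simple of class $c(\sigma_j)|_t$ and occurs in $\sigma_j$.
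\end{proposition}

\begin{proof}
Let $H'$ be the domain of $\theta'$. After conjugating, some $\theta'$-eigenfunction in $\Ind_P^G\sigma$ has a non-zero value $\zeta$ at $1$. The group $P\cap H'$ acts on $\zeta$ by $\theta'$.

Each $\sigma_j$ contains a simple character $\theta_j$ of class $c(\sigma_j)|_t$. Let $\theta_M=\bigotimes\theta_j$, with domain $H_M$. As $\sigma$ is irreducible, we can conjugate $\theta_M$ in $M$ so that $\zeta$ has a non-zero $\theta_M$-isotypic component. Projecting onto that component gives
\begin{equation}\label{eqLevi}
\theta'(xu)=\theta_M(x)\quad\text{whenever }x\in H_M,\ u\in U\text{ and }xu\in H'.
\end{equation}

By (F3) there is $\theta_*\in\C(\Gamma,t,\beta)$, with $\beta\in\Lie(M)$, to which the splitting is adapted and which restricts to $\theta_M$. Let $z$ be a central element of $M$ which contracts $\bar U$. For large $i$, the $\bar U$-part of the domain of $z^i.\theta_*$ lies in $\ker\theta'$. Then $z^i.\theta_*$ agrees with $\theta'$, by (F3) and \eqref{eqLevi}.

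By (F5) there is $g\in G$ such that $g.\theta'\in\C(g\Gamma',t,\beta)$ is the transfer of $\theta_*$. By (F4), for large $i$,
\[gz^i=u_ib_iv_i,\qquad u_i\in S(g\Gamma',t),\quad b_i\in B^\times,\quad v_i\in S(\Gamma,t).\]
Write $v_i^{-1}\in\bar u_iP$ with $\bar u_i\in\bar U\cap P_{0+}(\Gamma)$. Then
\[g^{-1}u_i\beta u_i^{-1}g=z^iv_i^{-1}\beta v_iz^{-i}\]
lies in the conjugate of $\Lie(P)$ by $z^i\bar u_iz^{-i}$, and $z^i\bar u_iz^{-i}$ tends to $1$. Let $u_\infty$ be a limit point of the $u_i$ in the compact group $S(g\Gamma',t)$. Then $\beta'=g^{-1}u_\infty\beta u_\infty^{-1}g$ lies in $\Lie(P)$. As $u_\infty$ fixes $g\Gamma'$ and $g.\theta'$, we have $\theta'\in\C(\Gamma',t,\beta')$.

The flag of $P$ thus consists of $F[\beta']\otimes D$-modules. By \S\ref{secWeights}, applied to each block of $\beta'$, it has a splitting adapted to $\theta'$. After conjugating by an element of $U$, which acts trivially on $\zeta$, this splitting is $\bigoplus V^j$. The vector $\zeta$ shows that the restriction of $\theta'$ to $V^j$ occurs in $\sigma_j$. It therefore intertwines with $\theta_j$. By Proposition \ref{propEqual} it is simple of class $c(\sigma_j)|_t$.
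\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOcc}]
Suppose that $\theta'$ occurs, and apply Proposition \ref{propDescent}. The block of $\theta'$ of class $c'$ is the sum of the $V^j$ with $c(\sigma_j)|_t=c'$. So $X_{c'}(\theta')$ is the disjoint union of the weights $X_j$ of these summands. Each $X_j$ is $(\sigma_j,t)$-admissible, by Proposition \ref{propCusp}.

Conversely, suppose that the partitions are given. Group the vectors of a splitting basis of each block accordingly. This gives a splitting adapted to $\theta'$, which after conjugation is $\bigoplus V^j$. The restriction of $\theta'$ to $V^j$ is simple, with class $c(\sigma_j)|_t$ and weights $X_j$. By Proposition \ref{propCusp} it occurs in $\sigma_j$. By (F3), the group $P\cap H'$ therefore acts by $\theta'$ on some vector $\zeta\ne0$ of $\sigma$. The function supported on $PH'$ and given by $xh\mapsto\theta'(h)\sigma(x)\zeta$ is a $\theta'$-eigenvector in the unnormalized induced representation. The normalization does not affect restrictions to compact subgroups.
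\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose that the partitions are given. As in the last proof, they define a splitting adapted to $\theta'$. Its summand indexed by $c$ has dimension $\mu_\theta(c)$, and carries a simple character with class $c|_t$ and weights $X_c$. After conjugation, this summand is the block of $\theta$ of class $c$. The characters intertwine by Proposition \ref{propSimple} and Lemma \ref{lemGlue}.

Conversely, let $g\in I(\theta,\theta')$. If $e_\theta$ and $e_{\theta'}$ are the idempotents of the two characters, then $e_{\theta'}ge_\theta$ is a non-zero element of the Hecke algebra of $G$. Irreducible representations separate the elements of this algebra, so one of them contains both $\theta$ and $\theta'$. Embed it in some $\Ind_P^G\sigma$ with $\sigma=\bigotimes\sigma_j$ irreducible cuspidal. Proposition \ref{propDescent}, applied to $\theta$, gives
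\[\mu_\theta(c)=\sum_{j:\ c(\sigma_j)|_s=c}m_j .\]
Theorem \ref{thmOcc}, applied to $\theta'$, gives multisets $X_j$. Let $X_c$ be the disjoint union of the $X_j$ with $c(\sigma_j)|_s=c$. The $X_c$ form partitions with the required cardinalities.

If $\deg c=\deg(c|_t)$, there is nothing more to check. Otherwise the numbers \eqref{eqJump} are the same for $c$ and for each $c(\sigma_j)$ above $c$. The corresponding $X_j$ are thus $(c,t)$-admissible. The proof of Proposition \ref{propSimple} shows that these numbers come from a minimal element. So $X_c$ is $(c,t)$-admissible by Corollary \ref{corUnion}.
\end{proof}

\end{document}
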